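\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\B{{\cal B}}
\def\Tr{{\rm Tr}\,}

\begin{document}

\title{Static photo-balls in NCQED: existence, instability and the allowed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that source-free noncommutative electrodynamics in $3+1$ dimensions has infinitely many smooth static solutions of finite energy whenever the spatial coordinates fail to commute, and that every such solution is a saddle point of the energy. More generally, we decide whether static lumps exist for every dimension, every constant $\theta^{\mu\nu}$ and every group $U_\star(N)$. For $U_\star(1)$ they exist exactly when $\theta^{ij}\neq0$ and at most three spatial directions are commutative.
\end{abstract}

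\maketitle

\section{Introduction}

On a space time with $[x^\mu,x^\nu]_\star=i\theta^{\mu\nu}$ the photon interacts with itself, much as the gluon does. This suggests bound states of light, the photo-balls, which were studied in a potential model in Ref.~\cite{FJ}. Their classical counterpart is a lump of field held together by its own self-interaction. For ordinary Yang--Mills theory, Deser \cite{Deser} excluded static lumps unless the space time dimension is $d=5$, and Coleman \cite{Coleman} excluded all non-radiating lumps in $d=4$.

In Ref.~\cite{Jafari}, A. Jafari carried Deser's argument over to the $U_\star(1)$ theory in which only $\theta^{0i}$ is nonzero. For $\theta^{ij}\ne0$ he showed that a static solution has no electric field, and left the magnetic field undecided. Magnetic lumps are known when the dimension of space is even. These are the fluxons of a fully noncommutative space \cite{fluxon} and the instantons in four spatial dimensions \cite{NS,KLY}. In $3+1$ dimensions the known solutions are infinite flux tubes, monopoles that need a Higgs field \cite{GN}, and perturbative deformations of the Coulomb field \cite{Stern}. We know of no earlier lump of the pure theory on a Moyal space of odd dimension.

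Our purpose is to settle the question in all cases. Let the spatial matrix $\theta^{ij}$ have rank $2r$, so that $k=d-1-2r$ spatial directions are commutative. The components $\theta^{0i}$ are arbitrary. A lump is a regular static source-free solution of finite nonzero energy, as defined precisely in Sec.~II.

\medskip
\textbf{Theorem}: \textit{(a) The $U_\star(N)$ theory has a lump if and only if}
\[
r\ge1,\ k\le3,\qquad\textit{or}\qquad r=0,\ k=4,\ N\ge2 .
\]
\textit{(b) Let $d=4$, with axes chosen so that $\theta^{12}=\theta>0$ and $\theta^{13}=\theta^{23}=0$. For each integer $m\ge1$ the $U_\star(1)$ theory has an axially symmetric lump whose field strength tends to zero at infinity and whose energy obeys}
\be\label{bounds}
\frac{8\sqrt2\,\pi}{3}\,\frac{m}{e^2\sqrt\theta}\ \le\ E_m\ \le\ \frac{16\pi}{3}\,\frac{m^{3/2}}{e^2\sqrt\theta}.
\ee
\textit{In particular there are infinitely many inequivalent lumps.}

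\textit{(c) For $d=4$ and any $N$, the second variation of the energy at every lump has a negative direction.}
\medskip

The cases $r=0$, $k=0$ and $(r,k)=(1,2)$ of part (a) correspond to the earlier work just cited. Our construction uses the Yang--Mills heat flow \cite{Donaldson}, whose good behavior on ordinary manifolds of dimension two and three was established by R{\aa}de \cite{Rade}. The initial data are modeled on the electroweak sphaleron \cite{KM}. Related topological ideas for D-branes and for the noncommutative gauge group appear in Ref.~\cite{Harvey}.

\section{The construction of photo-balls with spatial noncommutativity}

The star product of time independent functions does not involve $\theta^{0i}$. After a rotation, space has coordinates $(x,y)\in\R^{2r}\times\R^k$ with $[x^{2\alpha-1},x^{2\alpha}]_\star=i\theta_\alpha$, where $\theta_\alpha>0$ and $\alpha=1,\dots,r$. All other spatial commutators vanish. The indices $p,q$ refer to $x$, the indices $a,b$ to $y$, and $i,j$ to both. We absorb the coupling $e$ into the Hermitian potential and omit the stars, so that
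\be
F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu-i[A_\mu,A_\nu],\qquad D_\mu=\p_\mu-i[A_\mu,\cdot\,],\qquad A^U=U^\dagger AU+iU^\dagger\p U .
\ee

A field is \textit{regular} if it is smooth and if it and each of its derivatives are bounded on every slab $|y|\le R$. A \textit{lump} is a regular time independent solution of $D^\mu F_{\mu\nu}=0$ with
\be
0<E=\frac1{2e^2}\int d^{2r}x\,d^ky\ {\rm tr}\Big(\sum_iF_{0i}^2+\sum_{i<j}F_{ij}^2\Big)<\infty .
\ee
As in Refs.~\cite{Deser,Jafari}, we also require that $A_0$ produce no surface term. Precisely, $D_iA_0$ must be the $L^2$ limit of $D_i\eta_n$ for some Schwartz functions $\eta_n$. In this section $N=1$, $r\ge1$ and $A_0=0$.

At fixed $y$ we identify a function $u$ with its Weyl operator on Fock space. Translations of $x$ then act by unitary conjugation. We write $\|u\|$ for the operator norm and $|u|=(\Tr u^\dagger u)^{1/2}$ for the Hilbert--Schmidt norm, summed over components for a tensor. Then
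\be
\int d^{2r}x\ \bar u\,u=\prod_\alpha(2\pi\theta_\alpha)\,|u|^2,\qquad |uv|\le\|u\|\,|v|\le|u|\,|v| .
\ee
Let $\B$ be the space of smooth functions of $x$ that are bounded together with all derivatives. We use three standard facts, in which $C$ and $M$ depend only on $r$ and the $\theta_\alpha$.

(W1) If $u\in\B$, its operator preserves the Schwartz vectors and $\|u\|\le C\max_{l\le M}\sup_x|\p^lu(x)|$ \cite{CV}.

(W2) An operator whose translates depend smoothly, in norm, on the translation belongs to $\B$, and $\sup_x|u(x)|\le C\max_{l\le M}\|\p^lu\|$ \cite{Beals}.

(W3) $\B$ is an algebra. On bounded subsets of $\B$ the star product is continuous for locally uniform convergence of all derivatives \cite{Hormander}.

The Leibniz rule gives one more fact.

(L) $\p^mu-D^mu$ is a sum of products. Each has one factor $D^lu$ with $l<m$, and its other factors are of the form $\p^{l'}A$ with $l'<m$.

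We denote by $H^m$ the Sobolev spaces of $\R^{d-1}$, and by $H^\infty$ their intersection. For $k\le3$ and $m\ge2$, $H^m$ is a Banach algebra under the star product. This follows from $|uv|\le|u||v|$ and the embeddings $H^2(\R^k)\subset L^\infty$, $H^1(\R^k)\subset L^4$.

Let $c_\alpha=(x^{2\alpha-1}+ix^{2\alpha})/(\sqrt2\,\theta_\alpha)$, so that $c_\alpha|n\rangle=\sqrt{n_\alpha/\theta_\alpha}\,|n-e_\alpha\rangle$ in the Fock basis. The covariant coordinates $Z_\alpha=c_\alpha-\frac{i}{\sqrt2}(A_{2\alpha-1}+iA_{2\alpha})$ transform as $U^\dagger Z_\alpha U$ and satisfy
\be\label{Z}
[Z_\alpha,u]=\tfrac1{\sqrt2}(D_{2\alpha-1}+iD_{2\alpha})u,\quad
[Z_\alpha,Z_\alpha^\dagger]=\tfrac1{\theta_\alpha}+F_{2\alpha-1,2\alpha},\quad
D_aZ_\alpha=-\tfrac{i}{\sqrt2}(F_{a,2\alpha-1}+iF_{a,2\alpha}).
\ee
Suppose an orthogonal projector $P\in\B$ of finite rank commutes with $Z_1$ at some $y$. Its range consists of Schwartz vectors, and a commutator of finite matrices is traceless. Hence at that $y$
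\be\label{trace}
\Tr(PF_{12})=-\frac{{\rm rank}\,P}{\theta_1},\qquad\text{and so}\qquad \|F_{12}\|\ge\frac1{\theta_1}\quad\text{if }P\neq0 .
\ee
This identity also fixes the flux of a fluxon \cite{fluxon}. We shall enforce it at $y=0$ by a reflection symmetry, so that the field cannot relax to the vacuum.

\medskip
\textbf{The heat flow}
\medskip

By a symmetry we mean a composition of the following operations:
\begin{itemize}
\item a $y$-independent gauge transformation in $\B$;
\item an orthogonal transformation of $y$;
\item a rotation of the planes $(x^{2\alpha-1},x^{2\alpha})$;
\item the map $Z_\alpha\to KZ_\alpha K$, $A_a\to-KA_aK$, where $K$ is complex conjugation in the Fock basis.
\end{itemize}
Each is a real-linear automorphism of the algebra combined with an orthogonal transformation of the operators $\p_i-iA_i$. Each therefore preserves covariant tensor equations.

\medskip
\textbf{Lemma 1}: \textit{Let $k\le3$. Let $\bar A$ be bounded on $\R^{d-1}$ together with all derivatives, and let its curvature $\bar F$ lie in $H^\infty$. Then}
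\be\label{flow}
\p_sA_j=D_iF_{ij},\qquad A|_{s=0}=\bar A,
\ee
\textit{has a solution for all $s\ge0$, with $v=A-\bar A$ a smooth function of $s$ in $H^\infty$. It has all the symmetries of $\bar A$, its energy does not increase, and}
\be\label{est}
\int_0^\infty ds\int d^ky\,|D_iF_{ij}|^2<\infty,\qquad \sup_{s,y}|D^mF|<\infty\quad\textit{for every } m\ge0 .
\ee

\textbf{proof}: \textit{Local existence.} We use the DeTurck--Donaldson device \cite{Donaldson}. Let $\bar D$ be the covariant derivative of $\bar A$, and consider
\[
\p_sv_j=D_iF_{ij}+D_j(\bar D_iv_i).
\]
This has the form $\p_sv=\Delta v+{\cal N}(v)$, where ${\cal N}$ is a continuous polynomial map from $H^{m+1}$ to $H^m$ for every $m\ge2$. The contraction argument for semilinear heat equations gives a unique solution, for a time depending only on the $H^3$ norm of the initial $v$. Data in $H^\infty$ remain in $H^\infty$, and uniqueness preserves the symmetries.

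Now solve $\p_sU=i(\bar D_iv_i)U$ with initial value $U=1$. Then $U$ is unitary, $U-1\in H^\infty$, and $A^U$ is a symmetric solution of (\ref{flow}). Integration by parts gives
\[
\frac{d}{ds}\,\frac12\int d^ky\sum_{i<j}|F_{ij}|^2=-\int d^ky\,|D_iF_{ij}|^2 .
\]

\textit{Uniform estimates.} The Bianchi identity and $[D_i,D_j]=-i[F_{ij},\cdot\,]$ show that $(\p_s-D_iD_i)D^mF$ is a sum of commutators $[D^lF,D^{l'}F]$ with $l+l'=m$. Put $h_m=|D^mF|$ and $I_m=\int d^ky\,h_m^2$. Then
\be\label{Im}
\tfrac12\dot I_m+I_{m+1}\le C\sum_{l+l'=m}\int d^ky\ h_lh_{l'}h_m .
\ee
We have Kato's inequality $|\nabla_yh_l|\le h_{l+1}$. Integration by parts and the Gagliardo--Nirenberg inequality on $\R^k$ give
\[
I_m^2\le CI_{m-1}I_{m+1},\qquad \|h_l\|_{L^4}^2\le CI_l^{1-k/4}I_{l+1}^{k/4}.
\]
The energy bounds $I_0$. Suppose that $m\geq1$ and that $I_0,\dots,I_{m-1}$ are bounded. Then $\|h_l\|_{L^4}^2\le C(1+I_{m+1})^{1/2+k/8}$ for all $l\le m$. In each term of (\ref{Im}) one factor has index below $m$. We estimate it in $L^2$ and the other two in $L^4$. Since $1/2+k/8\le7/8$,
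\[
\tfrac12\dot I_m\le-I_{m+1}+C(1+I_{m+1})^{7/8}\le-\tfrac12I_{m+1}+C'\le-c\,I_m^2+C'
\]
with $c>0$. So every $I_m$ is bounded, independently of the length of the interval of existence. Each $h_m$ is then bounded in $H^1(\R^k)\subset L^6$. By Kato's inequality it is also bounded in $W^{1,6}(\R^k)\subset L^\infty$.

\textit{Continuation.} All covariant derivatives of $\p_sv=D_iF_{ij}$ are now bounded, both in $L^2$ and in the norm $\sup_y|\cdot|$. By (L), induction on $m$ and integration in $s$, each $\p^mv$ is bounded in both norms on finite intervals. Hence the local solution can be continued for all $s$. $\square$

\medskip
\textbf{The initial field}
\medskip

Let $P$ project on the Fock vacuum if $k\le2$, and on the span of two Fock basis states if $k=3$. With $\hat y=y/|y|$, define a unitary on the range of $P$ by
\[
g=\hat y\quad(k=1),\qquad g=\hat y_1+i\hat y_2\quad(k=2),\qquad g=\hat y_a\sigma_a\quad(k=3),
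\]
where $\sigma_a$ are the Pauli matrices. Put $G=1-P+gP$ and $J=1-2P$, so that $G(-y)=JG(y)$. Take a smooth function $\lambda(|y|)$ equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. For $k=0$ take $\lambda=0$. Define
\be\label{data}
\bar Z_\alpha=\tfrac12(1-\lambda)(c_\alpha+Jc_\alpha J)+\lambda\,Gc_\alpha G^\dagger,\qquad \bar A_a=i\lambda\,G\p_aG^\dagger .
\ee
Each $\bar A_i$ is a finite matrix whose entries are bounded in $y$ with all derivatives. For $|y|\ge2$ the field is pure gauge. So Lemma 1 applies, and the flow keeps the symmetry
\be\label{refl}
Z_\alpha(-y)=JZ_\alpha(y)J,\qquad A_a(-y)=-JA_a(y)J .
\ee
In particular $P$ commutes with $Z_1$ at $y=0$, and (\ref{trace}) holds there for all $s$.

To take a limit we must control the potential as well as the curvature. The next two lemmas do this.

\medskip
\textbf{Lemma 2}: \textit{For the flow starting from (\ref{data}) there are unitaries $U_s\in\B$ such that $\|A_p^{U_s}\|$ at $y=0$ is bounded uniformly in $s$.}

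\textbf{proof}: Let $k\le2$. The data are invariant under the rotations of all planes. They are also invariant under $K$, combined with $y_2\to-y_2$ when $k=2$. Hence at $y=0$
\[
Z_\alpha|n\rangle=\phi_{\alpha,n}(s)\,|n-e_\alpha\rangle,
\]
with real continuous weights, and $\phi_{\alpha,n}=0$ if $n_\alpha=0$. The diagonal entries of $F_{2\alpha-1,2\alpha}$ are $\phi_{\alpha,n+e_\alpha}^2-\phi_{\alpha,n}^2-1/\theta_\alpha$. Summing $n_\alpha$ consecutive entries, and using the Cauchy--Schwarz inequality and (\ref{est}), we get
\be\label{tel}
\big|\phi_{\alpha,n}^2-n_\alpha/\theta_\alpha\big|\le C\sqrt{n_\alpha}.
\ee
For $n_\alpha$ above a threshold independent of $s$, the weight is positive at $s=0$ and by (\ref{tel}) never vanishes. So it stays positive, and $\phi_{\alpha,n}-\sqrt{n_\alpha/\theta_\alpha}$ is uniformly bounded. Below the threshold the same bound follows directly from (\ref{tel}). The norm of a weighted shift is the supremum of the moduli of its weights. Thus $\|Z_\alpha-c_\alpha\|$ is bounded, and $U_s=1$ will do.

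Let $k=3$. At fixed $s$ define the distance to the vacuum orbit,
\[
\delta(y)=\inf_U\Big(\sum_p|A_p^U(y)|^2\Big)^{1/2},
\]
where $U$ runs over the unitaries of $\B$. This is finite and gauge invariant. Parallel transport along a segment in $y$ lies in $\B$ by (W2), and we use it to remove the component of $A$ along the segment. In this gauge, for fixed $U$, the derivative of $A_p^U$ along the unit tangent $t^a$ is $U^\dagger t^aF_{ap}U$. Hence $\delta$ is Lipschitz, with $|\nabla\delta|\le h_0$.

For $|y|\ge2$ the choice $U=G(y)$ gives $\delta\le|v|$. Therefore $\delta\in H^1(\R^3)$, and Sobolev's inequality gives $\|\delta\|_{L^6}\le CI_0^{1/2}$. Both this norm and the Lipschitz constant are bounded uniformly in $s$. So $\delta(0)$ is uniformly bounded, and the claim follows from $\|u\|\le|u|$. $\square$

\medskip
\textbf{Lemma 3}: \textit{Consider a family of regular fields for which $\|A_p\|$ at $y=0$ and each $\sup_y\|D^mF\|$ are uniformly bounded. After regular gauge transformations, each $\p^mA$ is uniformly bounded on every slab.}

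\textbf{proof}: We first work at $y=0$. Let $A_p(\xi)$ be the translate of the operator $A_p$ by $\xi\in\R^{2r}$. Then $\nabla_p=\p/\p\xi^p-iA_p(\xi)$ is an ordinary connection on $\R^{2r}$ with operator values, and its curvature is the translate of $F_{pq}$. Let $\Gamma(\xi,\eta)$ be its unitary parallel transport along the segment from $\eta$ to $\xi$. By hypothesis $\|\Gamma-1\|\le C|\xi-\eta|$.

For fixed $\eta$ we have $\nabla_p\Gamma=-i\Gamma A'_p$, where $A'=A^\Gamma$ is in the radial gauge centered at $\eta$:
\[
A'_q(\eta+\zeta)=\int_0^1dt\ t\,\zeta^pF'_{pq}(\eta+t\zeta).
\]
By (L) and induction, all derivatives of $A'$ are uniformly bounded for $|\zeta|\le1$. Hence so are all $\nabla^m\Gamma$ for $|\xi-\eta|\le1$.

Choose a smooth radial function $w\ge0$ with integral one, and put
\[
V(\xi)=\int d^{2r}\eta\ w(\xi-\eta)\,\Gamma(\xi,\eta).
\]
We fix the support of $w$ inside the unit ball, and so small that $\|V-1\|\le1/2$ for the whole family. The operator $V(\xi)$ is the translate of $V=V(0)$, so $V\in\B$ by (W2). All $\nabla^mV$ are uniformly bounded.

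The identity $\p(u^\dagger u')=(\nabla u)^\dagger u'+u^\dagger\nabla u'$ now bounds all derivatives of $V^\dagger V$. The spectrum of $V^\dagger V$ lies in $[1/4,1]$, so a contour integral bounds all derivatives of $(V^\dagger V)^{-1/2}$. Thus the unitary
\be\label{polar}
U=V(V^\dagger V)^{-1/2}
\ee
lies in $\B$ and has all $\nabla^mU$ uniformly bounded. By the same identity, all $x$-derivatives of $A_p^U=iU^\dagger\nabla_pU$ are uniformly bounded.

We apply $U$ for all $y$. We then pass to the gauge $y^aA_a=0$ by parallel transport from $y=0$. In this gauge
\[
A_b(y)=\int_0^1dt\ t\,y^aF_{ab}(ty),\qquad A_p(y)=A_p(0)+\int_0^1dt\ y^aF_{ap}(ty).
\]
Induction with (L) bounds each $\|\p^mA\|$ on slabs, and (W2) turns these into bounds on the functions. $\square$

\medskip
\textbf{Lemma 4}: \textit{If $r\ge1$ and $k\le3$, a lump exists for every $N$.}

\textbf{proof}: Run the flow from (\ref{data}). By (\ref{est}) there are times $s_n$ at which $D_iF_{ij}\to0$ in $L^2$. Put the fields $A(s_n)$ in the gauges of Lemmas 2 and 3. The bound $\|F_{12}\|\ge1/\theta_1$ at $y=0$ is gauge invariant. By (W1), some $x$-derivative of the function $F_{12}$, of order at most $M$, has modulus at least $c>0$ at some point $(x_n,0)$. Here $c$ is independent of $n$. We translate $x_n$ to the origin, which changes none of the bounds.

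By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly with all derivatives to a regular field. By (W3), $F$ and $D_iF_{ij}$ converge in the same way. Fatou's lemma shows that the limit has finite energy and satisfies $D_iF_{ij}=0$. The lower bound at the origin shows that $F\ne0$. For $N>1$, multiply this solution by the unit matrix. $\square$

\medskip
\textbf{The photo-balls in $3+1$ dimensions}
\medskip

For $d=4$ we have $r=k=1$. With $\theta_1=\theta$ and $y=z$, Eq.~(\ref{Z}) gives
\be\label{E4}
E=\frac{\pi\theta}{e^2}\int dz\,\big(2|D_3Z|^2+|F_{12}|^2\big).
\ee
We use the weighted shifts familiar from fluxons \cite{fluxon}, with real weights that depend on $\zeta=z/\sqrt{2\theta}$:
\be\label{shift}
A_3=0,\qquad Z=\theta^{-1/2}\sum_{n\ge1}f_n(\zeta)\,|n-1\rangle\langle n|,\qquad f_0=0 .
\ee
The vacuum is $f_n=\sqrt n$. The energy and the field equations become
\be\label{chain}
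E=\frac{\sqrt2\,\pi}{e^2\sqrt\theta}\int d\zeta\sum_{n\ge0}\Big[f_n'^{\,2}+(f_{n+1}^2-f_n^2-1)^2\Big],\qquad
f_n''=2f_n\,(2f_n^2-f_{n+1}^2-f_{n-1}^2).
\ee

\medskip
\textbf{Lemma 5}: \textit{For each $m\ge1$ there is a lump of the form (\ref{shift}) with $f_m$ odd and all other $f_n$ even. Its field strength tends to zero at infinity, and its energy obeys (\ref{bounds}).}

\textbf{proof}: Start the flow from $f_m=\sqrt m\tanh(\sqrt{2m}\,\zeta)$, with $f_n=\sqrt n$ for $n\ne m$. These data satisfy the hypotheses of Lemma 1. They are invariant under rotations and under $K$, which forces the form (\ref{shift}) for all $s$. They also obey (\ref{refl}) with $P=\sum_{n<m}|n\rangle\langle n|$, which gives the parities.

The argument leading from (\ref{tel}) now applies at every $z$, so $\|A_p\|$ is bounded uniformly in $z$ and $s$. Apply the first part of the proof of Lemma 3 at each $z$. The operator $V$ is invariant under rotations and $K$, so it is real and diagonal. Since $\|V-1\|\le1/2$ it is positive, and (\ref{polar}) gives $U=1$. Thus all $x$-derivatives of $A_p$ are uniformly bounded. The relation $\p_3A_p=F_{3p}$ and (L) extend this to all derivatives.

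We can therefore take the limit in Lemma 4 with no gauge transformation and no translation. Matrix elements are integrals of the fields against Schwartz functions, so they converge. The limit is a solution of the form (\ref{shift}) with the stated parities. Its field strength is square integrable and has bounded gradient, so it tends to zero at infinity.

For the initial data the integral in (\ref{chain}) equals
\[
\int d\zeta\,\big[f_m'^{\,2}+2(m-f_m^2)^2\big]=\frac{8\sqrt2}{3}\,m^{3/2},
\]
which gives the upper bound. For the limit, the Cauchy--Schwarz inequality gives $\sum_{n<m}(f_{n+1}^2-f_n^2-1)^2\ge(f_m^2-m)^2/m$. Finite energy then forces $f_m^2\to m$ along a sequence at each end of the line, while $f_m(0)=0$. So the integral in (\ref{chain}) is at least
\[
\frac2{\sqrt m}\int d\zeta\,|f_m'|\,|m-f_m^2|\ \ge\ \frac4{\sqrt m}\int_0^{\sqrt m}df\,(m-f^2)=\frac{8m}3 .
\]
This is the lower bound, and part (b) of the theorem is proved. $\square$

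\section{Forbidden dimensions and instability of the static solutions}

We now consider an arbitrary lump, for any $N$ and $r$. The first assertion below is Jafari's lemma on the electric field \cite{Jafari}, whose argument goes back to Deser.

\medskip
\textbf{Lemma 6}: \textit{A lump has $F_{0i}=0$ and $D_iF_{ij}=0$. All derivatives of $F$ are square integrable on slabs.}

\textbf{proof}: For a static field $F_{0i}=-D_iA_0$. Gauss's law makes $F_{0i}$ orthogonal to $D_i\eta$ for every Schwartz function $\eta$. By the condition on $A_0$ it is orthogonal to itself, so it vanishes. The spatial equations reduce to $D_iF_{ij}=0$.

This equation and the Bianchi identity express the ordinary divergence and exterior derivative of $F$ through commutators $[A,F]$. Suppose $F$ is of class $H^m$ on slabs, and let $\chi(y)$ be a smooth cutoff. Then the divergence and exterior derivative of $\chi F$ lie in $H^m$, and Fourier transformation gives $\chi F\in H^{m+1}$. The induction starts at $m=0$. $\square$

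\medskip
A dilatation of $x$ changes $\theta$, so Deser's argument is not available in those directions. It survives in the commutative ones.

\medskip
\textbf{Lemma 7}: \textit{There is no lump if $r\ge1$ and $k\ge4$. If $r=0$, a lump exists exactly when $k=4$ and $N\ge2$.}

\textbf{proof}: Define the integrable function
\[
T_{ab}(y)=\Tr(F_{ai}F_{bi})-\tfrac14\delta_{ab}\Tr(F_{ij}F_{ij}).
\]
Lemma 6 permits integration by parts in $x$, so $\Tr[(D_pF_{pi})F_{bi}+F_{pi}D_pF_{bi}]=0$. Adding this to $\p_aT_{ab}$ gives
\[
\p_aT_{ab}=\Tr\big[(D_jF_{ji})F_{bi}+F_{ji}D_jF_{bi}-\tfrac12F_{ij}D_bF_{ij}\big]=0
\]
by the field equation and the Bianchi identity. Integrate against $y^b\chi(y/R)$, with $\chi(0)=1$, and let $R\to\infty$. Dominated convergence gives $\int d^ky\,T_{aa}=0$, that is,
\be\label{virial}
\int d^ky\,\Big[(k-4)\sum_{a,b}|F_{ab}|^2+2(k-2)\sum_{a,p}|F_{ap}|^2+k\sum_{p,q}|F_{pq}|^2\Big]=0 .
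\ee
This forces $F=0$ if $k\ge5$, and also if $r=0$ and $k\ne4$.

Let $k=4$ and $r\ge1$. Then $F_{ap}=F_{pq}=0$, and the Bianchi identity gives $D_pF_{ab}=0$. Suppose the compact Hermitian operator $F_{ab}(y)$ has a nonzero eigenvalue. The spectral projector $P$ has finite rank. It is a contour integral of the resolvent, so $P\in\B$ by (W2) and $D_pP=0$. By (\ref{Z}) it commutes with $Z_1$. Then (\ref{trace}) contradicts $F_{12}=0$. Hence $F=0$.

Finally let $r=0$ and $k=4$. For $N=1$ the components of $F$ are harmonic and square integrable, so they vanish. For $N\ge2$ the ordinary instanton \cite{BPST} is a lump. $\square$

\medskip
Lemmas 4 and 7 prove part (a). For part (c) we build a variation from the curvature itself, an idea used for Yang--Mills fields on spheres in Ref.~\cite{BL}.

\medskip
\textbf{Lemma 8}: \textit{Let $d=4$, and let $B$ be the magnetic field of a lump. For a sufficiently wide cutoff $\chi(z)$, the variation $\delta A=\chi\,(B_1,B_2,0)$ lowers the energy at second order.}

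\textbf{proof}: By Lemma 7, $r=k=1$. Put $Y=D_3Z$ and $b=F_{12}$. By (\ref{Z}), the field equations and the Bianchi identity read
\be\label{eom}
D_3Y=[b,Z],\qquad [Y,Z^\dagger]=[Z,Y^\dagger]=\tfrac12D_3b .
\ee
Under $Z\to Z+t\eta$ the coefficient of $t^2$ in the integral (\ref{E4}) is
\[
Q=\int dz\,\Big(2|D_3\eta|^2+2\Tr b[\eta,\eta^\dagger]+\big|[\eta,Z^\dagger]+[Z,\eta^\dagger]\big|^2\Big).
\]
The stated variation is $\eta=i\chi Y$, which lies in $H^\infty$ by Lemma 6. For it the last term vanishes, by the second equation of (\ref{eom}). Differentiating the first equation gives $D_3^2Y=[D_3b,Z]+[b,Y]$, and so
\[
\Tr(Y^\dagger D_3^2Y)=\tfrac12|D_3b|^2+\Tr b[Y,Y^\dagger].
\]
Integration by parts gives $\int dz\,|D_3(\chi Y)|^2=\int dz\,\big(\chi'^2|Y|^2-\chi^2\Tr Y^\dagger D_3^2Y\big)$. Therefore
\be
Q=2\int dz\ \chi'^2|Y|^2-\int dz\ \chi^2|D_3b|^2 .
\ee
Take $\chi=1$ on $[-R,R]$ with $|\chi'|\le C/R$. The first term tends to zero as $R\to\infty$, because the energy is finite. So $Q<0$ for large $R$ unless $D_3b\equiv0$.

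If $D_3b\equiv0$, then $|b|$ is independent of $z$ and finite energy gives $b=0$. Then $D_3Y=0$, and in the same way $Y=0$. This contradicts $E>0$. $\square$

\section{Discussion}

Source-free noncommutative electrodynamics in $3+1$ dimensions has static lumps if and only if $\theta^{ij}\ne0$. The no-go result of Ref.~\cite{Jafari} therefore fails for any spatial noncommutativity, however small. The lumps are purely magnetic. The first member of our family has energy between $11.8/(e^2\sqrt\theta)$ and $16.8/(e^2\sqrt\theta)$, so it cannot be seen in an expansion in powers of $\theta$. Like the electroweak sphaleron, all lumps in this dimension are saddle points of the energy.

In general dimension, once $\theta^{ij}\neq0$, only the number $k$ of commutative directions matters. The heat flow estimates hold for $k\le3$, and the identity (\ref{virial}) excludes lumps for $k\ge4$, so no case is left open. For $\theta^{ij}=0$, the exceptional dimension $d=5$ of Ref.~\cite{Jafari} contains no $U_\star(1)$ lump.

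These results are classical. The solutions are obtained as limits and not in closed form, and we make no claim about the quantum bound states of the potential model \cite{FJ,Jafari}.

\end{document}
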